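# Sliding rows: a short proof of Gerber's canonical crystal isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber gave an explicit isomorphism from any connected component of the crystal of a higher level Fock space onto a crystal of FLOTW multipartitions. Its main ingredient deletes a "pseudoperiod" from a cylindric multipartition. We show that this deletion slides some rows of a periodic tableau one step sideways. A slide does not change the row reading word, so it commutes with the crystal operators. This proves Gerber's main theorem from the definition of the crystal alone. The extension to arbitrary components needs only one inversion count and textbook properties of Schensted insertion.

## 1. Introduction

The crystal of a level $l$ Fock space for $U'_q(\widehat{\mathfrak{sl}}_e)$ is a graph on charged $l$-partitions [JMMO]. Each connected component is isomorphic, in exactly one way, to the component of the empty multipartition for a charge in the fundamental domain. Gerber [G1] computed this *canonical isomorphism*. His main theorem (Theorem 5.26, resting on Theorem 5.20) treats cylindric components, and his Corollary 5.28 treats all components. These are Theorems A and B below.

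**Previous work.** The only proof I know of these theorems is the original one. It follows the good node through the deletion of a pseudoperiod by means of three technical lemmas, the first of which splits into six cases [G1, Appendix A]. It quotes the description of the component of the empty multipartition from [JMMO, FLOTW]. To reach the cylindric case it uses two decreasing statistics and the charge-permuting isomorphisms of Jacon and Lecouvey [JL].

Several ideas used here are known.

- Reduced modulo $e$, the rows of our tableau encode the paths of [JMMO, FLOTW].
- Tingley [T, §3] gave a reordered bracket rule on descending abaci and showed that his tightening operators commute with the crystal operators. Our Lemma 1 is a form of his Lemma 3.11, and of the classical agreement between row and column readings of a tableau. His operators shift a single row in our picture. Gerber noticed a resemblance to his own map and left the comparison open [G1, §2.3 and Remark 5.16].
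- The periodic abacus, and the description of cylindricity by its holes, appear in [G3].
- Our inversion count is suggested by crystal level-rank duality [G2] and its relation to jeu de taquin [GL].

None of these results is assumed below.

**What is new.** The theorems are Gerber's. The contribution is a simpler proof, based on three points.

1. A pseudoperiod exists exactly when a certain slide keeps the columns strict, and deleting it *is* that slide (Lemma 2). This also supplies the comparison with Tingley's operators.
2. We let the crystal operators act on arrays with no column condition, where slides are always defined. One line then shows both that the deletion is defined on a whole component and that it commutes with the operators (Proposition 3). No cases on the position of the good node arise.
3. A single inversion count proves termination in the general case and bounds the number of steps.

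The proof of Theorem A cites nothing, and it reproves the FLOTW description on the way.

## 2. Definitions and statements

Fix $e\ge2$ and $l\ge1$.

### The crystal

Consider a word in letters $A,R$, finite or infinite to the right. Scanning from the left, match each $A$ with the nearest still unmatched $R$ before it, if there is one. The last unmatched $A$ and the first unmatched $R$, when they exist, are called *good*. Deleting disjoint factors $R^kA^k$ does not change which letters are unmatched.

A *vertex* $x=(\boldsymbol\lambda,\mathbf s)$ consists of partitions $\lambda^1,\dots,\lambda^l$ and a *charge* $\mathbf s\in\mathbb Z^l$. The node in row $a$ and column $b$ of $\lambda^c$ has *content* $b-a+s_c$. Its *residue* is its content modulo $e$.

For $0\le i<e$, the *$i$-word* of $x$ lists the addable ($A$) and removable ($R$) nodes of residue $i$ by increasing content, with ties broken by decreasing $c$. The operator $\tilde f_i$ adds the good addable node, and $\tilde e_i$ removes the good removable node. The result is $0$ if there is no such node.

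Each operator changes only the good letter of the $i$-word. So the two operators are mutually inverse where nonzero. If the unmatched letters are $A^pR^q$, then $\tilde f_i$ can be applied exactly $p$ times and $\tilde e_i$ exactly $q$ times.

A *component* is a connected component of the resulting graph. The charge is constant on it. Write $B(\mathbf s)$ for the component of $(\boldsymbol\emptyset,\mathbf s)$. All maps are extended by $0\mapsto0$. A map from a component to vertices that commutes with all $\tilde e_i,\tilde f_i$ has a component as its image. If it is also injective, it is an *isomorphism* onto that component.

### Cylindric vertices

Extend every vertex to all $c\in\mathbb Z$ by
$$\lambda^{c+l}=\lambda^c,\qquad s_{c+l}=s_c+e.$$
The *cyclage* $\xi$ replaces $(\lambda^c,s_c)$ by $(\lambda^{c-1},s_{c-1})$ for all $c$. Consider the conditions
$$s_c\le s_{c+1}\quad\text{and}\quad \lambda^c_a\ge\lambda^{c+1}_{a+s_{c+1}-s_c}\ \text{ for all }a\ge1. \tag{$C_c$}$$
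A vertex is *weakly cylindric* if $(C_c)$ holds for all $c\in\mathbb Z$. It is *cylindric* if moreover $s_0<s_1$, that is, $s_l-s_1<e$.

The *bead* of the part $\lambda^c_a$ is the integer $\lambda^c_a-a+s_c+1$. For a nonzero part, this is one more than the content of its last node. The *residue* of a nonzero part is the residue of its last node.

For $\alpha\ge1$ put
$$t_\alpha(x)=\min_{0\le i<e}\#\{\text{parts of }\lambda^1,\dots,\lambda^l\text{ of size }\alpha\text{ and residue }i\},\qquad t(x)=\sum_{\alpha\ge1} t_\alpha(x).$$
Call $\alpha$ *full* if $t_\alpha(x)>0$. A vertex is *FLOTW* if it is cylindric and $t(x)=0$.

### Gerber's maps

Let $x$ be weakly cylindric and let $\alpha$ be full. Among the beads of the parts of size $\alpha$ in $\lambda^1,\dots,\lambda^l$, take the $e$ largest distinct values. For each value, choose the part of size $\alpha$ with that bead and the least $c\in\{1,\dots,l\}$. These $e$ parts form a *pseudoperiod*.

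Define $\psi_\alpha(x)$ to have charge $\xi(\mathbf s)$, with $c$-th partition consisting of

- the parts of $\lambda^{c-1}$ of size $>\alpha$, and
- the parts of $\lambda^c$ of size $\le\alpha$ that are not in the pseudoperiod.

Gerber's *reduction* is $\psi(x)=\psi_\alpha(x)$ for the largest full $\alpha$. His $\Psi(x)$ is the first cylindric vertex in the sequence $\psi(x),\xi\psi(x),\xi^2\psi(x),\dots$. We will see that it exists, and that $t(x)$ is his "number of pseudoperiods".

Let $\mathcal D=\{\mathbf r\in\mathbb Z^l: 0\le r_1\le\dots\le r_l<e\}$. An isomorphism onto some $B(\mathbf r)$ with $\mathbf r\in\mathcal D$ is called *canonical*.

**Theorem A** ([G1, Theorems 5.20 and 5.26]). *Let $K$ be a component of charge $\mathbf s$ containing a cylindric vertex. Then all vertices of $K$ are cylindric, and $t$ is constant on $K$.*

1. *If $t=0$, then $K=B(\mathbf s)$, and this is the set of all FLOTW vertices of charge $\mathbf s$.*
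2. *If $t>0$, then $\psi$ and $\Psi$ are isomorphisms from $K$ onto components, and they lower $t$ by one.*
3. *There is a unique $u\in\mathbb Z$ such that $\xi^u\Psi^t(K)$ has its charge in $\mathcal D$. The map $\varphi=\xi^u\circ\Psi^t$ is the unique canonical isomorphism on $K$.*

The next statement involves the Schensted map $\mathrm{RS}$, recalled in Section 4.

**Theorem B** ([G1, Propositions 4.11 and 4.13, Corollary 5.28]). *Let $K$ be any component and let $x\in K$. There is a least $m\ge0$ such that $(\mathrm{RS}\circ\xi)^m\,\mathrm{RS}(x)$ is cylindric, and $m$ depends only on $K$. The map*
$$\Phi=\varphi\circ(\mathrm{RS}\circ\xi)^m\circ\mathrm{RS}$$
*is the unique canonical isomorphism on $K$.*

## 3. Proof of Theorem A

### 3.1. The tableau of a vertex

A node of content $i+ke$ in $\lambda^c$, where $1\le c\le l$, has a copy of content $i$ in $\lambda^{c-kl}$. Ordering by increasing $k$ and then decreasing $c$ is the same as ordering by decreasing $c-kl$. Therefore:

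> $(*)$ The $i$-word lists the addable and removable nodes of content exactly $i$ in all the $\lambda^c$, $c\in\mathbb Z$, by decreasing $c$.

In particular, the bijection $\xi$ commutes with all $\tilde e_i,\tilde f_i$.

Let $(\lambda^c)'_b$ be the height of the $b$-th column of $\lambda^c$. Define
$$T_x(b,c)=s_c+b-(\lambda^c)'_b\qquad(b\ge1,\ c\in\mathbb Z).$$
Draw $T=T_x$ with the row index $b$ increasing downwards and the column index $c$ increasing to the right. Its columns strictly increase, and $T(b,c+l)=T(b,c)+e$. It determines $x$, since $T(b,c)=s_c+b$ for large $b$. We need three observations.

**(T1)** *The beads of the parts of size $b$ in $\lambda^c$ are the integers strictly between $T(b,c)$ and $T(b+1,c)$.*

Indeed, these parts are the $\lambda^c_a$ with $(\lambda^c)'_{b+1}<a\le(\lambda^c)'_b$.

**(T2)** *Condition $(C_c)$ holds if and only if $T(b,c)\le T(b,c+1)$ for all $b$.*

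Indeed, both conditions force $d=s_{c+1}-s_c\ge0$. Both then say that $\lambda^{c+1}$, with its first $d$ parts removed, fits inside $\lambda^c$.

**(T3)** *Call an entry $i$ or $i+1$ of $T$ **paired** if its column contains both values, and **free** otherwise. The free entries $i$ correspond to the removable nodes of content $i$, and the free entries $i+1$ to the addable nodes of content $i$. Removing or adding the node switches the entry between $i$ and $i+1$.*

Indeed, the $b$-th column of $\lambda^c$ can be shortened exactly when $T(b+1,c)>T(b,c)+1$, and the node removed has content $T(b,c)$. It can be lengthened exactly when $b=1$ or $T(b-1,c)<T(b,c)-1$, and the node added has content $T(b,c)-1$.

### 3.2. Reading by rows

An *array* is a map $U:\mathbb Z_{\ge1}\times\mathbb Z\to\mathbb Z$ with weakly increasing rows and $U(b,c+l)=U(b,c)+e$. **No condition is imposed on its columns.** By (T2), $T_x$ is an array if and only if $x$ is weakly cylindric.

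Read the rows of $U$ from top to bottom, each from right to left. Write $A$ for each entry $i+1$ and $R$ for each entry $i$. This is the *row word*; each row contributes finitely many letters.

Define $\hat f_iU$ by lowering the entry of the good $A$ by one, together with its translates under $c\mapsto c\pm l$. Define $\hat e_iU$ by raising the good $R$ in the same way. The result is $0$ if the good letter does not exist.

A good $A$ is never directly followed by an $A$, so it is the leftmost $i+1$ in its row. A good $R$ is never directly preceded by an $R$, so it is the rightmost $i$ in its row. Hence $\hat f_iU$ and $\hat e_iU$ are arrays or $0$.

**Lemma 1.** *If $x$ is weakly cylindric, then $T_{\tilde f_ix}=\hat f_iT_x$ and $T_{\tilde e_ix}=\hat e_iT_x$, where $T_0=0$. Consequently the whole component of $x$ is weakly cylindric.*

*Proof.* Put $T=T_x$. We compare its row word with the $i$-word of $x$.

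*The paired entries cancel.* An $i$ to the left of a paired $i$ in the same row is paired, because the entry below it is $>i$ and $\le i+1$. Symmetrically, an $i+1$ to the right of a paired $i+1$ is paired. So the paired entries $i$ of row $b$ are the last letters read in that row, and their partners are the first letters read in row $b+1$. Together they form a factor $R^kA^k$.

*The free entries are read by decreasing $c$.* This is clear within a row. Suppose that $(b,c)$ and $(b',c')$ carry entries in $\{i,i+1\}$, with $b<b'$ and $c\le c'$. Then
$$i\le T(b,c)<T(b+1,c)\le T(b',c')\le i+1,$$
so the entry at $(b,c)$ is paired. For free entries, therefore, $b<b'$ forces $c>c'$.

By $(*)$ and (T3), the two words have the same good letters and the operators agree. The last assertion follows from (T2). ∎

### 3.3. Deleting a pseudoperiod is a slide

For $\alpha\ge1$, let $\sigma_\alpha$ slide all rows below row $\alpha$ one step to the right:
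$$(\sigma_\alpha U)(b,c)=\begin{cases}U(b,c)&\text{if }b\le\alpha,\\ U(b,c-1)&\text{if }b>\alpha.\end{cases}$$
This is a bijection on arrays. It does not change the order in which the entries are read, so it commutes with $\hat e_i$ and $\hat f_i$.

**Lemma 2.** *Let $x$ be weakly cylindric. Then $\alpha$ is full if and only if $\sigma_\alpha T_x$ has strictly increasing columns. In that case*
$$T_{\psi_\alpha(x)}=\sigma_\alpha T_x.$$
*Moreover $\psi_\alpha(x)$ is weakly cylindric, and $t(\psi_\alpha(x))=t(x)-1$.*

*Proof.* Put $v_c=T_x(\alpha,c)$ and $z_c=T_x(\alpha+1,c)$. Both sequences weakly increase. The columns of $\sigma_\alpha T_x$ strictly increase exactly when $v_c<z_{c-1}$ for all $c$. By (T1) and periodicity, $\alpha$ is full exactly when the open intervals $(v_c,z_c)$, $c\in\mathbb Z$, cover $\mathbb Z$.

If $v_c\ge z_{c-1}$ for some $c$, then $z_{c-1}$ lies in none of these intervals, so $\alpha$ is not full.

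Suppose instead that $v_c<z_{c-1}$ for all $c$. Then
$$(v_c,z_c)=(v_c,z_{c-1})\sqcup[z_{c-1},z_c).$$
The half-open intervals tile $\mathbb Z$, so $\alpha$ is full. Those with $1\le c\le l$ tile $[z_l-e,z_l)$, which consists of the $e$ largest beads of parts of size $\alpha$ in $\lambda^1,\dots,\lambda^l$. No part of size $\alpha$ in a partition before $\lambda^c$ has its bead in $[z_{c-1},z_c)$. Thus the pseudoperiod takes from $\lambda^c$ exactly the parts of size $\alpha$ with beads in $[z_{c-1},z_c)$.

Let $y=\psi_\alpha(x)$. For $b>\alpha$, the definition of $y$ gives $T_y(b,c)=T_x(b,c-1)$. In particular $T_y(\alpha+1,c)=z_{c-1}$. The $c$-th partition of $y$ has $z_{c-1}-v_c-1$ parts of size $\alpha$, and the same smaller parts as $\lambda^c$. So (T1) gives $T_y(b,c)=T_x(b,c)$ successively for $b=\alpha,\alpha-1,\dots,1$. Hence $T_y=\sigma_\alpha T_x$, and $y$ is weakly cylindric by (T2).

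By (T1) again, the surviving parts of size $\le\alpha$ keep their bead and their index $c$, and the larger parts keep their residue. Exactly one part of size $\alpha$ of each residue has been deleted. So $t_\alpha$ drops by one and every other $t_\beta$ is unchanged. ∎

The last paragraph also shows that the pseudoperiods deleted by iterating $\psi$ are those found in $x$ by successively ignoring the earlier ones. So $t(x)$ is the number of pseudoperiods in the sense of [G1, Definition 5.1].

**Example** ([G1, Example 5.21]). Take $e=4$, $\mathbf s=(2,3,4)$ and $\boldsymbol\lambda=((3,2,1,1),(4,2,1),(2,2,2))$. The largest full size is $2$. In columns $c=0,\dots,3$, the first five rows are
$$
T_x=\begin{array}{r|rrr}-2&-1&1&2\\-1&2&3&3\\\hline 3&4&5&7\\4&6&6&8\\5&7&8&9\end{array}
\qquad\qquad
\sigma_2T_x=\begin{array}{r|rrr}-2&-1&1&2\\-1&2&3&3\\\hline 1&3&4&5\\2&4&6&6\\4&5&7&8\end{array}
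$$
The second tableau is that of $((1,1),(3,1),(4,2))$ with charge $(0,2,3)$, which is $\psi(x)$.

**Proposition 3.** *All vertices of a weakly cylindric component have the same full sizes. For each full $\alpha$, the map $\psi_\alpha$ is an isomorphism from this component onto a component.*

*Proof.* Let $\alpha$ be full for $x$, and put $y=\psi_\alpha(x)$. Let $g$ be one of the $\tilde e_i,\tilde f_i$, and let $\hat g$ be the corresponding operator on arrays. By Lemmas 1 and 2,
$$\sigma_\alpha T_{gx}=\sigma_\alpha\hat g\,T_x=\hat g\,\sigma_\alpha T_x=\hat g\,T_y=T_{gy}.$$
So $gx=0$ if and only if $gy=0$. If they are nonzero, then $T_{gy}$ has strictly increasing columns. Lemma 2 then says that $\alpha$ is full for $gx$ and that $\psi_\alpha(gx)=gy$. Finally, $\psi_\alpha$ is injective because $\sigma_\alpha$ and $x\mapsto T_x$ are. ∎

### 3.4. Conclusion

**Lemma 4.** *If $x$ is FLOTW and nonempty, then $\tilde e_ix\ne0$ for some $i$.*

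*Proof.* Let $\alpha$ be the size of the largest part. It is not full, so there is an $i$ such that some part of size $\alpha$ has residue $i$ and none has residue $i-1$ modulo $e$. The last node of that part is removable, since otherwise the next part would have size $\alpha$ and residue $i-1$. It gives a free $R$ in row $\alpha$ of $T_x$.

By the proof of Lemma 1, a later $A$ in the $i$-word would lie in a row $b>\alpha$. Its node would extend a part of size $b-1\ge\alpha$ and residue $i-1$. There is no such part, so the $R$ is unmatched. ∎

*Proof of Theorem A.* The charge is constant on $K$, so Lemma 1 shows that all vertices of $K$ are cylindric. By Proposition 3, $t$ is either zero on all of $K$ or positive on all of $K$.

(1) If $t=0$, all vertices of $K$ are FLOTW. Repeated use of Lemma 4 leads to the empty multipartition, so $K=B(\mathbf s)$. This argument applies to the component of every FLOTW vertex of charge $\mathbf s$.

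(2) If $t>0$, Proposition 3 shows that the largest full size is constant on $K$ and that $\psi$ is an isomorphism. By Lemma 2, its image is weakly cylindric and it lowers $t$ by one.

A weakly increasing sequence with $s_{c+l}=s_c+e$ has a strict increase among any $l$ consecutive steps. So fewer than $l$ cyclages make a weakly cylindric vertex cylindric, and the number needed depends only on the charge. Since $\xi$ preserves $t$, the map $\Psi$ is an isomorphism onto a cylindric component and lowers $t$ by one. By induction, $t$ is constant on $K$.

(3) By (1) and (2), $\Psi^t$ is an isomorphism from $K$ onto some $B(\mathbf s')$, where $(s'_c)_{c\in\mathbb Z}$ weakly increases. The charge $\mathbf r=\xi^u(\mathbf s')$ lies in $\mathcal D$ exactly when $s'_{-u}<0\le s'_{1-u}$. This holds for exactly one $u$, and $\xi^u$ maps $B(\mathbf s')$ isomorphically onto $B(\mathbf r)$.

For uniqueness, consider an isomorphism $B(\mathbf r)\to B(\mathbf r')$ with $\mathbf r,\mathbf r'\in\mathcal D$. By (1) and Lemma 4, the empty multipartition is the only vertex on either side killed by every $\tilde e_i$, so it is preserved. The operator $\tilde f_i$ can be applied to $(\boldsymbol\emptyset,\mathbf r)$ exactly $\#\{1\le c\le l:r_c=i\}$ times. Hence $\mathbf r=\mathbf r'$, and the isomorphism is the identity by connectedness. ∎

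## 4. Proof of Theorem B

### 4.1. The Schensted map

Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of a word $w$ under row insertion. Together they determine $w$. The *column word* of a skew tableau reads the columns from left to right, each from bottom to top. We use two textbook facts.

**(S1)** [F, Chapters 1–2] Knuth equivalence, defined by $P(w)=P(w')$, is compatible with concatenation. A semistandard tableau is the insertion tableau of its column word. A jeu de taquin slide preserves the Knuth class of the column word of a skew tableau.

**(S2)** [L, §5.5, Theorem 5.5.1] Treat the letters $j$ and $j+1$ of a word as $A$ and $R$. Let $F_j$ change the good $j$ to $j+1$, and let $E_j$ change the good $j+1$ to $j$, with value $0$ if that letter does not exist. These operators preserve $Q(w)$ when nonzero, and they commute with the map sending $w$ to the column word of $P(w)$.

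Let $X^c$ be the set of beads of all parts of $\lambda^c$, including the zero parts. Then $X^{c+l}=X^c+e$. Charged partitions correspond in this way to the subsets of $\mathbb Z$ that are bounded above and contain all sufficiently negative integers.

Choose $N$ so that $X^1,\dots,X^l$ contain all integers $\le-N$. Let $w^c$ list the elements of $X^c$ greater than $-N$ in decreasing order, and put
$$w(x)=w^l\cdots w^1.$$
Up to a translation of the letters, this is Gerber's reading of the symbol of $x$. By definition, $\mathrm{RS}(x)$ is the vertex whose words $w^l,\dots,w^1$ are the columns of $P(w(x))$ from left to right, with empty columns allowed. The proof of Lemma 5 confirms that this is well defined and independent of $N$.

The word $w^c$ has $s_c+N$ letters, and its $k$-th smallest letter is $\lambda^c_{s_c+N+1-k}+k-N$. So, for $1\le c<l$, condition $(C_c)$ says that the columns $w^{c+1},w^c$, aligned at the top, form a semistandard tableau. Call $x$ *semistandard* if $(C_c)$ holds for $1\le c<l$. Then $\mathrm{RS}(x)$ is always semistandard, and by (S1) the map $\mathrm{RS}$ fixes semistandard vertices.

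### 4.2. An inversion count

Define
$$I(x)=\#\{(j,c,c')\in\mathbb Z^3:\ 0\le j<e,\ \ c<c',\ \ j\in X^c,\ \ j\notin X^{c'}\}.$$
This is finite, because a given $j$ lies in $X^c$ for all large $c$ and for no very negative $c$. Clearly $I(\xi x)=I(x)$.

**Lemma 5.** *If $x$ is not semistandard, then $I(\mathrm{RS}(x))<I(x)$.*

*Proof.* Suppose $(C_c)$ fails, with $1\le c<l$. Place the column $w^{c+1}$ to the left of $w^c$, and lower it by the least $d\ge0$ that gives a semistandard skew tableau. Then $d\ge1$.

Perform a jeu de taquin slide into the cell just above the left column. If the empty cell stayed in that column, the column would simply rise by one, contradicting the minimality of $d$. So exactly one letter $j$ passes from $w^c$ to $w^{c+1}$, which did not contain it. This gives a new vertex with the same $P(w(x))$, by (S1).

In the periodic extension, $j+ke$ passes from $X^{c+kl}$ to $X^{c+1+kl}$ for every $k$. Exactly one of these integers lies in $[0,e)$, so $I$ drops by exactly one.

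Repeating such moves therefore ends at a semistandard vertex with the same insertion tableau. This vertex is $\mathrm{RS}(x)$. Increasing $N$ by one puts the same new smallest letter on top of every column. That changes neither $d$ nor the letter moved, so the result is independent of $N$. ∎

The next lemma uses the standard passage from $\mathfrak{sl}_\infty$ to $\widehat{\mathfrak{sl}}_e$; compare [JL, §4] and [G1, §4.1].

**Lemma 6.** *The map $\mathrm{RS}$ restricts to an isomorphism on every component.*

*Proof.* The partition $\lambda^c$ has an addable node of content $j$ exactly when $X^c\cap\{j,j+1\}=\{j\}$. It has a removable one exactly when this intersection is $\{j+1\}$. If $X^c$ contains both, they contribute a factor $RA$ to $w(x)$.

So, for $N$ large, $E_j$ and $F_j$ act on vertices by the bracket rule on the nodes of content $j$ in $\lambda^l,\dots,\lambda^1$. By (S2), they preserve the shape of $P(w(x))$ and commute with $\mathrm{RS}$.

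The $i$-word is the concatenation of these bracket words over all $j\equiv i\pmod e$, in increasing order. After cancelling within each of them, it becomes $\prod_j A^{p_j}R^{q_j}$. Here $p_j$ and $q_j$ are the numbers of times that $F_j$ and $E_j$ can be applied to $x$.

These numbers determine whether $\tilde f_ix=0$ and, if not, the $j$ for which $\tilde f_ix=F_jx$. They are the same for $x$ and $\mathrm{RS}(x)$. Hence $\mathrm{RS}$ commutes with $\tilde f_i$, and likewise with $\tilde e_i$.

Two vertices of one component have the same charge and are joined by finitely many operators $E_j,F_j$. For large $N$ their words therefore have the same recording tableau. If they also have the same insertion tableau, they are equal. ∎

*Proof of Theorem B.* Put $x_n=(\mathrm{RS}\circ\xi)^n\,\mathrm{RS}(x)$. Each $x_n$ is semistandard, and $I(x_0)\le I(x)$.

If $x_n$ is not weakly cylindric, then it fails $(C_0)$. This cannot happen for $l=1$. For $l\ge2$ it means that $\xi x_n$ fails $(C_1)$, so Lemma 5 gives
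$$I(x_{n+1})<I(\xi x_n)=I(x_n).$$
Thus some $x_n$ with $n\le I(x)$ is weakly cylindric. From then on $\mathrm{RS}$ acts trivially, and fewer than $l$ further cyclages give a cylindric vertex. So $m$ exists, and
$$m\le I(x)+l-1.$$

By Lemma 6 and $(*)$, each map $x\mapsto x_n$ is an isomorphism from $K$ onto a component. By Theorem A, either all vertices of that component are cylindric or none is. Hence $m$ depends only on $K$. Composing $x\mapsto x_m$ with $\varphi$ gives a canonical isomorphism on $K$, and its uniqueness follows from Theorem A(3). ∎
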